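\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\sr}{sr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\calE}{\mathcal E}

\begin{document}

\title{The possible stable ranks of corner rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ara and Goodearl proved that $\sr(A)\le\sr(pAp)$ for a full idempotent $p$ of a ring $A$. We extend their theorem to a rule relating the stable ranks of arbitrary corners of matrix rings over $A$, full or not, and we show that this rule is complete: every function obeying it on the positive cone of a partially ordered abelian group with order-unit is the stable rank function of a hereditary algebra. In particular, this determines all functions $(n_1,\dots,n_t)\mapsto\sr(\End(N_1^{n_1}\oplus\dots\oplus N_t^{n_t}))$, the case $t=1$ being Vaserstein's formula. For full corners, the stable rank is given by an exact formula in terms of an upper subset of $K_0(A)^+$, and every upper subset occurs. Every idempotent satisfies $\sr(ApA)\le\sr(pAp)$, but for each $n\ge2$ a sum of two ideals of stable rank at most $n$ can have stable rank $n+1$.
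\end{abstract}

\maketitle

\section*{Introduction}

The stable rank $\sr(A)$ of a ring, which comes from the work of Bass \cite{Bass}, changes in a predictable way on passing to matrices. Vaserstein \cite[Theorem 3]{Va} showed that
\[
\sr(M_n(A))-1=\left\lceil\frac{\sr(A)-1}{n}\right\rceil .
\]
One would like an equally complete account of the corners $pM_n(A)p$, that is, of the function
\[
f([P])=\sr(\End_A(P))-1
\]
on the monoid $V(A)$ of isomorphism classes of finitely generated projective modules.

Earlier work gives inequalities for $f$. Warfield \cite[Section 1]{War} proved that $f(p+q)\le\max\{f(p),f(q)\}$. Ara and Goodearl \cite[Theorem 7]{AG}, extending a theorem of Blackadar on C*-algebras \cite[Theorem 4.5]{Bl}, proved that $\sr(A)\le\sr(pAp)$ when $ApA=A$, and deduced estimates in both directions for Morita equivalent rings. Analogs of these results for elements of commutative monoids appear in \cite{AGNOPP}.

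Our aim is to find all the constraints on $f$. Let $M$ be a commutative monoid. Write $x\le z$ if $x+w=z$ for some $w$, and $x<z$ if this holds for some $w\ne0$. An \emph{o-ideal} is a submonoid $J$ such that $x\le z\in J$ implies $x\in J$. The quotient $M/J$ identifies $x$ and $z$ when $x+j=z+j'$ for some $j,j'\in J$. Consider the following rule for a function $f\colon M\to\ZZ^+\cup\{\infty\}$, where $\ZZ^+=\{0,1,2,\dots\}$ and the values of $f$ in (R1) and (R2) are required to be finite.

\medskip
\noindent\textbf{Rule (R).} \emph{Let $q\in M$ and $l\in\ZZ^+$. Then $f(q)\le l$ whenever there are $p_1,\dots,p_r\in M$, with $r\ge0$, such that}
\begin{itemize}
\item[(R1)] $f(p_1)p_1+\dots+f(p_r)p_r\le lq$;
\item[(R2)] \emph{for each o-ideal $J$ containing $p_1,\dots,p_r$ but not $q$, there is some $p\notin J$ with $f(p)p<lq$ in $M/J$.}
\end{itemize}
\medskip

We prove that (R) holds over every ring (Theorem \ref{rule}). The Ara--Goodearl theorem is the case $r=1$, $p_1=[pA]$, $q=[A]$, $l=f(p_1)$, in which (R2) is vacuous. Conversely, if $M$ is cancellative and conical and has an order-unit, then every function obeying (R) comes from a hereditary algebra with $K_0(A)^+\cong M$ (Theorem \ref{converse}). For full corners the answer is simpler. There is an upper subset $\Sigma(A)$ of $K_0(A)^+$ such that
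\[
\sr(\End_A(P))=1+\inf\{l\in\ZZ^+\mid l[P]\in\Sigma(A)\}
\]
for all progenerators $P$, and the ordered group and the upper subset can both be prescribed arbitrarily (Theorem \ref{full}).

The first steps of the proof follow the skew corner method of \cite{AG}, and they already yield the last formula and the inequality $\sr(ApA)\le\sr(pAp)$ (Theorem \ref{nonfull}). Rule (R) needs in addition an extension result for ideals that need not be generated by idempotents. For the realization theorems we adjoin reductions of unimodular rows freely to Bergman's universal algebras \cite{Be}. The main point is that this creates no new projective modules, and no new isomorphisms other than those of a prescribed kind (Proposition \ref{key}). The proof of that fact uses Schofield's approach to universal localizations of hereditary rings \cite{Sch}.

The rings we construct are highly noncommutative. We do not determine which functions occur for C*-algebras, nor which occur with a prescribed noncancellative monoid $V(A)$. Special classes of rings can obey further constraints, as Lam and Dugas \cite{LD} showed for quasi-duo rings.

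\section*{Stable rank and stabilized ideals}

Rings are unital, modules are right modules, and \emph{projective} always means finitely generated projective. Recall that $\sr(A)\le n$ if for each right unimodular row $(a_1,\dots,a_n,b)$ there are $c_i\in A$ such that $(a_1+bc_1,\dots,a_n+bc_n)$ is right unimodular. The stable rank of an ideal $I$ is defined in the same way, using rows congruent to $(1,0,\dots,0)$ modulo $I$ and coefficients $c_i\in I$ \cite{Va}. The zero ring has stable rank $1$.

We write $\tr(P)$ for the trace ideal of a projective module $P$. It is idempotent, $P\tr(P)=P$, and $F\tr(P)$ is the sum of the images of all maps $P\to F$. Two maps into $F$ are \emph{congruent modulo} an ideal $I$ if their difference has image in $FI$.

\begin{definition}
Let $a\colon Q\to P$ be a map of projective $A$-modules. A \emph{supplement} of $a$ is a submodule $N\subseteq P$ with $aQ+N=P$. We call $a$ \emph{adjustable} if for each supplement $N$ there is a map $n\colon Q\to N$ such that $a+n$ is surjective. The pair $(P,Q)$ is \emph{stable} if all maps $Q\to P$ are adjustable.
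\end{definition}

By projectivity, every supplement contains one of the form $bP$ with $b=1-a\xi$ for some $\xi\colon P\to Q$, and maps $Q\to bP$ have the form $by$. Thus $(pA,qA)$ is stable exactly when the skew corner $pAq$ has stable rank one in the sense of \cite{AG}. Parts (c)--(e) of the next lemma correspond to \cite[Lemmas 3, 4, 1]{AG}.

\begin{lemma}\label{basic}
Let $a\colon Q\to P$ be a map of projective modules.
\begin{itemize}
\item[(a)] Composing $a$ with isomorphisms does not affect adjustability.
\item[(b)] If for each supplement $N$ some $n\colon Q\to N$ makes $a+n$ adjustable, then $a$ is adjustable.
\item[(c)] If the restriction of $a$ to a direct summand of $Q$ is adjustable, so is $a$.
\item[(d)] For $W$ projective, $a\oplus1_W$ is adjustable if and only if $a$ is.
\item[(e)] $\sr(\End(P))\le n$ if and only if $(P,P^n)$ is stable.
\end{itemize}
\end{lemma}

\begin{proof}
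Part (a) is clear, (b) holds because $N$ is also a supplement of $a+n$, and (e) follows from the remark above.

(c) Let $a=(a_1,a_2)$ on $Q_1\oplus Q_2$, with $a_1$ adjustable. If $N$ is a supplement of $a$, then $N+a_2Q_2$ is one of $a_1$. Hence $a_1+n+a_2t$ is surjective for some $n\colon Q_1\to N$ and $t\colon Q_1\to Q_2$, and then $(a_1+n,a_2)$ is surjective.

(d) Suppose $a$ is adjustable. A supplement $N$ of $a\oplus1_W$ projects onto a supplement of $a$, so there is a map $n\colon Q\to N$ whose $P$-component makes $a$ surjective. Extended by zero on $W$, it makes $a\oplus1_W$ surjective. Conversely, if $N$ is a supplement of $a$, then $N\oplus0$ is one of $a\oplus1_W$, and $\left[\begin{smallmatrix}a+n&n'\\0&1\end{smallmatrix}\right]$ is surjective only if $a+n$ is.
\end{proof}

The following is a form of Warfield's inequality and of \cite[Proposition 6]{AG}.

\begin{lemma}\label{sums}
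{\rm(a)} If $(P_1,Q_1)$ and $(P_2,Q_2)$ are stable, so is $(P_1\oplus P_2,Q_1\oplus Q_2)$.

{\rm(b)} If $(P,P\oplus X)$ is stable, so is $(P^m,P^m\oplus X)$ for all $m\ge1$.
\end{lemma}

\begin{proof}
Suppose $(P_1,Q_1)$ is stable. Let $a\colon Q_1\oplus C\to P_1\oplus F$ have a supplement $N$, and let $\pi$ be the projection onto $P_1$. Then $\pi N+\pi aC$ is a supplement of $\pi a|_{Q_1}$. So there are $n\colon Q_1\to N$ and $t\colon Q_1\to C$, which we extend by zero on $C$, such that $\pi(a+n)(1+t)$ maps $Q_1$ onto $P_1$. Let $K\subseteq Q_1$ be the kernel of this surjection. Row and column operations turn $a+n$ into $1_{P_1}\oplus a'$ with $a'\colon K\oplus C\to F$. By Lemma \ref{basic}, $a$ is therefore adjustable provided $(F,K\oplus C)$ is stable whenever $P_1\oplus K\cong Q_1$.

In (a) this holds by Lemma \ref{basic}(c). In (b), for $m\ge2$, take $(P_1,Q_1)=(P,P\oplus X)$ and $F=C=P^{m-1}$. Then $K\oplus C\cong P^{m-1}\oplus X$, and induction applies.
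\end{proof}

\begin{definition}
A projective module $Z$ \emph{stabilizes} an ideal $I$ if, for every projective module $F$, each map $a\colon F\oplus Z\to F$ with $a|_F\equiv1$ modulo $I$ is adjustable.
\end{definition}

If $N$ is a supplement of such a map, so is $NI$, because $F=\operatorname{im}a+FI$. The ideals stabilized by $Z$ include $0$, and they are closed under passing to smaller ideals and to directed unions. They are also stabilized by every $Z\oplus Z'$.

We need a version of the trick relating $1-st$ to $1-ts$. Let $a=(1-c-st,\,e)\colon F\oplus Z\to F$, where $s\colon W\to F$ and $t\colon F\to W$. Row and column operations give equivalences
\[
a\oplus1_W\ \sim\
\begin{bmatrix}1-c&s&e\\t&1&0\end{bmatrix}\ \sim\
\begin{bmatrix}1-c&cs&e\\tc&1-ts-tcs&-te\end{bmatrix}.
\tag{$\dagger$}
\]

\begin{proposition}\label{trace}
The pair $(P,P\oplus X)$ is stable if and only if $X$ stabilizes $\tr(P)$. In particular, $\sr(\End(P))\le l+1$ if and only if $P^l$ stabilizes $\tr(P)$.
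\end{proposition}

\begin{proof}
If $X$ stabilizes $\tr(P)$, the pair is stable because $P\tr(P)=P$. Conversely, let $a\colon F\oplus X\to F$ satisfy $a|_F\equiv1$ modulo $\tr(P)$. Then $a=(1-st,e)$ for some $s\colon P^m\to F$ and $t\colon F\to P^m$. By $(\dagger)$ with $c=0$, the map $a\oplus1_{P^m}$ is equivalent to $1_F\oplus(1-ts,-te)$, which is adjustable by Lemma \ref{sums}(b).
\end{proof}

The sum of two ideals stabilized by $Z$ need not be stabilized by $Z$ (Example \ref{sumex}). We can nevertheless enlarge a stabilized ideal when there is a summand $U$ to spare.

\begin{proposition}\label{ext}
Let $I\subseteq H$ be ideals, and let $X,Y,Z,U$ be projective modules with $Y\oplus Z\cong X\oplus U$ and $H\tr(Y)\subseteq I$. Suppose that $Z$ stabilizes $I$ and that $X/XI$ stabilizes the ideal $H/I$ of $A/I$. Then $Z$ stabilizes $I+\tr(U)H$.
\end{proposition}

\begin{proof}
Say that $a\colon F\oplus Z\to F$ has \emph{level} $m$ if $F=W\oplus U^m\oplus Y$ for some projective $W$, where $a\equiv(1,0)$ modulo $H$ and $a|_W$ is congruent to the inclusion modulo $I$. We show by induction on $m$ that such maps are adjustable. Since $Y=Y\tr(Y)$, we have $(a-1)Y\subseteq FH\tr(Y)\subseteq FI$. So the case $m=0$ holds because $Z$ stabilizes $I$.

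Let $m>0$, and let $N$ be a supplement of $a$. Let $U_1$ be the first summand of $U^m$, and let $\pi\in\End(F)$ be the projection onto it. Write $Y\oplus Z=X\oplus U_0$, with $U_0$ a copy of $U$. The domain of $a$ is then
\[
(U_1\oplus X)\oplus C,\qquad C=W\oplus U^{m-1}\oplus U_0 .
\]
Modulo $H$, the map $\pi a$ is the identity on $U_1$ and zero on $X\oplus C$. Its restriction to $U_1\oplus X$ has the supplement $(\pi N+\pi aC)H$. By the hypothesis on $X/XI$ and projectivity, there are maps $n\colon U_1\oplus X\to NH$ and $t\colon U_1\oplus X\to CH$, extended by zero on $C$, such that $\pi(a+n)(1+t)$ maps $U_1\oplus X$ onto $U_1$ modulo $I$. By Lemma \ref{basic}(a),(b), it is enough to show that $(a+n)(1+t)$ is adjustable. This map still has level $m$, and we rename it $a$.

Choose $s\colon U\to U_1\oplus X$ with $\pi as\equiv1$ modulo $I$. Regard $c_i=\pi a|_{U_i}$, for $i=0,1$, as endomorphisms of $U$. Then $d=1-c_1-c_0$ is zero modulo $H$. Add $asd$ to the $U_0$ column of $a$, and then add the new $U_0$ column to the $U_1$ column. Now $\pi a|_{U_1}\equiv1$ modulo $I$, while $a$ is unchanged on $W$, and unchanged modulo $H$ on $X\oplus C$. Finally, compose with the automorphism $1-(1-\pi)a\pi$ of $F$. The resulting map is congruent to the inclusion modulo $I$ on $W\oplus U_1$, and is again unchanged modulo $H$ on $X\oplus C$. It has level $m-1$, which completes the induction.

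Now let $a\colon W\oplus Z\to W$ satisfy $a|_W\equiv1$ modulo $I+\tr(U)H$. By projectivity, $a|_W=1-c-st$ for some $m$ and some maps $c\colon W\to WI$, $s\colon U^m\to W$ and $t\colon W\to U^mH$. Take the direct sum of $1_Y$ with the last matrix in $(\dagger)$. This is a map $a'\colon F\oplus Z\to F$, with $F=W\oplus U^m\oplus Y$, which is congruent to the inclusion modulo $I$ on $W$ and to the identity modulo $H$ on $F$. Subtracting $(a'|_F)(a'|_Z)$ from its $Z$ column gives a map of level $m$. Hence $a$ is adjustable.
\end{proof}

\section*{Stable rank and universal algebras}

Fix a field $k$. A monoid is \emph{conical} if $x+y=0$ implies $x=y=0$. An \emph{order-unit} is a nonzero element $u$ such that every element is at most some multiple of $u$. We keep the same names for modules and maps after extension of scalars.

Let $P,Q$ be nonzero projective modules over a $k$-algebra $R$. We use four universal constructions in the category of $k$-algebras under $R$. The effect of the first three on $V(R)$ was determined by Bergman \cite[Theorems 5.1--5.3]{Be}.
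\begin{itemize}
\item[(U1)] Adjoin an idempotent endomorphism of $Q$. This adds to $V(R)$ two generators, its image and kernel, subject only to the relation that their sum is $[Q]$.
\item[(U2)] Adjoin an isomorphism $Q\to P$. This imposes on $V(R)$ just the relation $[Q]=[P]$.
\item[(U3)] Adjoin a homomorphism $Q\to P$. This leaves $V(R)$ unchanged.
\item[(U4)] Adjoin an inverse to a given homomorphism $Q\to P$.
\end{itemize}
Call an algebra \emph{constructible} if it is obtained from $k$ by a well-ordered sequence of these steps, with direct limits at limit ordinals. Recall that $V$ commutes with direct limits.

Constructible algebras are hereditary. Indeed, homomorphisms, idempotent endomorphisms and isomorphisms of projective modules lift modulo ideals of square zero. By transfinite induction, every square-zero extension of a constructible algebra $R$ splits; that is, $R$ is quasi-free \cite{CQ}. Thus Hochschild cohomology vanishes in degree two, and $\Ext^2_R(L,L')\cong H^2(R,\Hom_k(L,L'))=0$ for all modules $L,L'$.

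The next lemma is due to Bergman and Dicks \cite[Section 6]{Be}, \cite{BD}. We recall the construction.

\begin{lemma}\label{berg}
Let $M$ be a conical monoid with order-unit $u$. There is a constructible algebra $R$ with $(V(R),[R])=(M,u)$ such that, for any $k$-algebra $B$, each monoid homomorphism $\psi\colon M\to V(B)$ with $\psi(u)=[B]$ is induced by an algebra homomorphism $R\to B$.
\end{lemma}

\begin{proof}
Start from $k$. For each nonzero $m\in M$, choose an equation $m+m'=nu$ with $m'\ne0$ and apply (U1) to the free module of rank $n$. The resulting monoid maps onto $M$, and only $0$ maps to $0$. Apply (U2) to each pair of nonzero classes with the same image. Given $\psi$, all the required decompositions and isomorphisms exist over $B$.
\end{proof}

We now adjoin a single reduction. Let $R$ be constructible, and let $Q\cong P\oplus K$ be projective. Let $a\colon Q\to P$ be a map which is not surjective, and let $b\in\End(P)$ satisfy $aQ+bP=P$. Put $P'=P\oplus K$ and $b'=b\oplus1_K$. Form $S$ from $R$ by adjoining a universal map $h=\left[\begin{smallmatrix}y\\g\end{smallmatrix}\right]\colon Q\to P'$, and form $R'$ from $S$ by inverting
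\[
\sigma=\begin{bmatrix}a\\0\end{bmatrix}+b'h=\begin{bmatrix}a+by\\g\end{bmatrix}\colon Q\longrightarrow P'.
\]
Over $R'$, the map $a+by$ is surjective. A homomorphism $R\to B$ extends to $R'$ whenever there is a map $y$ over $B$ for which $a+by$ is surjective with kernel isomorphic to $K\otimes_RB$.

We call the retraction $S\to R$ with $h\mapsto0$ \emph{specialization}. It induces the inverse of the isomorphism $V(R)\to V(S)$. Put $E=\coker\sigma$, an $S$-module. It specializes to $\coker(a)\oplus K$, so $E\neq0$. Note also that $\sigma Q+b'P'=P'$. \emph{In the next two lemmas we assume that $a$ is not a split monomorphism}, and modules are over $S$.

\begin{lemma}\label{E}
\leavevmode
\begin{itemize}
\item[(a)] $\sigma$ is injective, $E$ is not projective, and every finitely generated proper submodule $G$ of $E$ is projective.
\item[(b)] For such a $G$, either $\Hom(E,E/G)$ is spanned over $k$ by the quotient map, or $Q\oplus U\cong P\oplus G$ for some projective $U\ne0$.
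\item[(c)] $\End(E)=k$, and $\Hom(E,F)=0$ for all projective $F$.
\item[(d)] A projective module mapping onto $E$ is isomorphic to $K\oplus U$ for some $U\ne0$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply the universal property of $S$ to its trivial extension by the bimodule $\Hom(P',S)\otimes_kQ$. This gives a derivation that vanishes on $R$ and sends $h$ to $1_{P'}\otimes1_Q$. Each projective $S$-module can be represented by an idempotent matrix over $R$. Applying the derivation to matrix entries, we obtain linear maps
\[
\partial\colon\Hom(F,F')\longrightarrow\Hom(P',F')\otimes_k\Hom(F,Q)
\]
for projective $F,F'$, with $\partial(\alpha\beta)=\alpha(\partial\beta)+(\partial\alpha)\beta$ and $\partial\sigma=b'\otimes1_Q$. Here composition on the left acts on the first tensor factor, and composition on the right acts on the second.

(a) Let $W$ be finitely generated with $\sigma Q\subseteq W\subsetneq P'$. It is projective, since $S$ is hereditary. Write $\sigma=\alpha\beta$, where $\alpha\colon W\to P'$ is the inclusion. Then $b'\otimes1=\alpha(\partial\beta)+(\partial\alpha)\beta$ has zero image in
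\[
\Hom(P',P'/W)\otimes_k\bigl(\End(Q)/\Hom(W,Q)\beta\bigr).
\]
The image of $b'$ in the first factor is nonzero, because $W+b'P'=P'$. Hence $1\in\Hom(W,Q)\beta$, so $\beta$ is a split monomorphism and $W/\sigma Q$ is projective. The case $W=\sigma Q$ shows that $\sigma$ is injective. If $E$ were projective, then $\sigma$ would split, and by specialization so would $a$.

(b) Let $\nu\colon P'\to E$ and $\pi\colon E\to E/G$ be the quotient maps, and lift the inclusion of $G$ to $\gamma\colon G\to P'$. Given $\rho\colon E\to E/G$, choose $\tau\in\End(P')$ with $\pi\nu\tau=\rho\nu$. Since $\ker(\pi\nu)=\sigma Q+\gamma G$, there are $\psi\in\End(Q)$ and $\chi\colon Q\to G$ with
\[
\tau\sigma=\sigma\psi+\gamma\chi .
\]
Put $D=\End(Q)/(\Hom(P',Q)\sigma+\Hom(G,Q)\chi)$. Apply $\partial$ to the last equation and pass to $\Hom(P',E/G)\otimes_kD$. Only the two terms involving $\partial\sigma$ survive, and we get
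\[
\rho\nu b'\otimes\bar1=\pi\nu b'\otimes\bar\psi .
\]
If $\bar1\ne0$, then $\rho\nu b'=\lambda\pi\nu b'$ for some $\lambda\in k$, and $\rho=\lambda\pi$ because $\nu b'$ is surjective. If $\bar1=0$, then $\left[\begin{smallmatrix}\sigma\\ \chi\end{smallmatrix}\right]$ is a split monomorphism. Specializing, we obtain a split monomorphism $Q\to P\oplus(G\otimes_SR)$ with first component $a$. Its cokernel $U$ is nonzero since $a$ is not surjective. Extending scalars back to $S$ gives $Q\oplus U\cong P\oplus G$.

(c) When $G=0$, the case $\bar1=0$ would make $a$ a split monomorphism. So $\End(E)=k$, and $E$ is indecomposable. The image of a map $E\to F$ is projective, hence isomorphic to a direct summand of $E$, and so it is zero.

(d) After specialization the module maps onto $\coker(a)\oplus K$. The kernel $U$ of the resulting split surjection onto $K$ maps onto $\coker(a)\ne0$.
\end{proof}

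Let $\calE$ be the class of modules having a finite filtration with all factors isomorphic to $E$. As $\End(E)$ is a division ring, $\calE$ is closed under kernels and cokernels of homomorphisms \cite[1.2]{Ri}. The following is a special case of results in \cite[Section 2]{Sch}; we include a direct proof.

\begin{lemma}\label{loc}
Let $F,F'$ be projective $S$-modules.
\begin{itemize}
\item[(a)] $F$ embeds in $F\otimes_SR'$, and each finite subset of $F\otimes_SR'$ lies in an $S$-submodule $L\supseteq F$ with $L/F\in\calE$.
\item[(b)] If $F\otimes_SR'\cong F'\otimes_SR'$, then $F$ and $F'$ embed in a module $L$ with $L/F,\,L/F'\in\calE$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The $R'$-modules form the full subcategory of those $S$-modules $Y$ for which $\Hom(\sigma,Y)$ is bijective, that is, $\Hom(E,Y)=0=\Ext^1(E,Y)$. Starting with $F_0=F$, form universal extensions
\[
0\to F_n\to F_{n+1}\to E^{(\Lambda_n)}\to0,
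\]
where $\Lambda_n$ is a $k$-basis of $\Ext^1(E,F_n)$. By Lemma \ref{E}(c), the connecting map $\Hom(E,E^{(\Lambda_n)})\to\Ext^1(E,F_n)$ is bijective. Thus $\Hom(E,F_n)=0$ for all $n$, and the maps $\Ext^1(E,F_n)\to\Ext^1(E,F_{n+1})$ are zero. Since $\Hom(E,-)$ and $\Ext^1(E,-)$ commute with direct limits, $F_\infty=\bigcup F_n$ is an $R'$-module. Every map from $F$ to an $R'$-module extends uniquely to $F_\infty$, so $F_\infty=F\otimes_SR'$.

We treat finitely generated submodules $Y\subseteq F_n$ by induction on $n$, the case $n=0$ being clear. Enlarge $Y$ so that its image in $F_n/F_{n-1}$ is a finite direct sum $E^m$. Then $Y\cap F_{n-1}$ is finitely generated, so it lies in some $L'$ with $F\subseteq L'\subseteq F_{n-1}$ and $L'/F\in\calE$. Take $L=L'+Y$, for which $L/L'\cong E^m$.

(b) Identify the two induced modules. By (a), there are $F+F'\subseteq L\subseteq L_2\subseteq L_3$ with $L/F$, $L_2/F'$ and $L_3/F$ in $\calE$. Then $L_3/L\in\calE$, and $L/F'$ is the kernel of $L_2/F'\to L_3/L$.
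\end{proof}

\begin{proposition}\label{key}
Let $\phi\colon V(R)\to M$ be a monoid homomorphism with $\phi^{-1}(0)=\{0\}$, and suppose that
\[
\phi(K\oplus U)=\phi(F)\quad\text{whenever $U\ne0$ and $F$ is stably isomorphic to $K\oplus U$.}
\tag{$\ddagger$}
\]
Then $V(R)\to V(R')$ is surjective, and $\phi$ factors through it.
\end{proposition}

\begin{proof}
If $a$ were a split monomorphism, its cokernel $U$ would be nonzero, with $K\oplus U$ stably isomorphic to $0$. This contradicts the hypotheses, so Lemmas \ref{E} and \ref{loc} apply. Identify $V(R)$ with $V(S)$.

Call an $S$-module \emph{basic} if it is projective or isomorphic to $E$, and call a finite filtration \emph{admissible} if its factors are basic. Finitely generated submodules of basic modules are basic. Since $S$ is coherent, an admissible filtration of a module induces, by intersection, one of each finitely generated submodule. Moreover, $E\otimes_SR'=0=\Tor_1^S(E,R')$. Hence, if $L$ has an admissible filtration, then $L\otimes_SR'$ is induced from the direct sum of the projective factors.

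Let $W$ be a projective $R'$-module. Write $W=\operatorname{im}(1-e)$ for an idempotent endomorphism $e$ of $F\otimes_SR'$, with $F$ free. Choose $L\supseteq F+eF$ as in Lemma \ref{loc}(a). Then $L\otimes_SR'=F\otimes_SR'$, so $1-e$ induces an isomorphism $(L/eF)\otimes_SR'\to W$. This factors through the surjection onto $((1-e)L)\otimes_SR'$, which is therefore isomorphic to $W$. By Lemma \ref{loc}(a) again, $(1-e)L$ has an admissible filtration. This proves surjectivity.

Set $\phi(E)=0$. We claim that if $T_1'\subseteq T_1$ and $T_2'\subseteq T_2$ are basic modules with $T_1/T_1'\cong T_2/T_2'$, then
\[
\phi(T_1)+\phi(T_2')=\phi(T_2)+\phi(T_1').
\tag{$*$}
\]
This is clear when the quotients are zero, so assume that they are not. Then $T_1'$ and $T_2'$ are projective. If $T_1$ and $T_2$ are projective too, $(*)$ follows from Schanuel's lemma.

Suppose that $T_1$ is projective and $T_2=E$. The pullback $Y$ of $T_1$ and $E$ over the common quotient is isomorphic to $T_1\oplus T_2'$, and there is an exact sequence $0\to T_1'\to Y\to E\to0$. Since $Q\cong P'$, Schanuel's lemma shows that $Y$ and $T_1'$ are stably isomorphic. Lemma \ref{E}(d) and $(\ddagger)$ give $\phi(Y)=\phi(T_1')$, as required.

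By symmetry, only the case $T_1=T_2=E$ remains. If the two surjections $E\to E/T_1'$ are proportional, then $T_1'=T_2'$. Otherwise, by Lemma \ref{E}(b), $T_1'$ is stably isomorphic to $K\oplus U$ for some $U\ne0$. The common quotient has the resolutions $0\to Q\oplus T_i'\to P'$ for $i=1,2$, so $T_2'$ is stably isomorphic to $T_1'$. By $(\ddagger)$, $\phi(T_1')=\phi(K\oplus U)=\phi(T_2')$. This proves $(*)$.

Define the \emph{weight} of an admissible filtration to be the sum of the values of $\phi$ on its factors. We show that any two admissible filtrations of a module $L$ have the same weight, by induction on the sum of their lengths. Zero factors are allowed, and the case $L=0$ is trivial. Let $L_1$ and $L_2$ be the terms just below $L$ in the two filtrations, and put $L_0=L_1\cap L_2$. By induction, the two induced filtrations have equal weights on each of $L_0,L_1,L_2$. Let $w$ be the common weight on $L_0$. Then the two weights on $L$ are
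\[
\phi(L/L_1)+\phi(L_1/L_0)+w\qquad\text{and}\qquad\phi(L/L_2)+\phi(L_2/L_0)+w .
\]
They agree by $(*)$, applied to $T_i=L/L_i$ and $T_i'=(L_1+L_2)/L_i$.

Finally, suppose that projective modules $F$ and $F'$ become isomorphic over $R'$. The module $L$ of Lemma \ref{loc}(b) has admissible filtrations of weights $\phi(F)$ and $\phi(F')$. Hence $\phi(F)=\phi(F')$.
\end{proof}

\begin{construction}\label{iterate}
Suppose we are given a constructible algebra and a set of pairs $(P,X)$ of projective modules over it. Well-order all triples consisting of one of these pairs and maps $a\colon Q\to P$ and $\xi\colon P\to Q$, where $Q=P\oplus X$. Treat the triples in turn, taking direct limits at limit ordinals. If $a$ is surjective over the current algebra $R$, do nothing. Otherwise choose $K$ with $Q\cong P\oplus K$, and pass to $R'$, using $b=1-a\xi$. We shall choose $K$ in one of two ways: either $K=X$, or $K$ is a \emph{universal complement}, first adjoined to $R$ by (U1) and (U2). The latter adds to $V(R)$ one generator $[K]$, subject only to $[P]+[K]=[Q]$.

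Repeat the whole procedure countably many times and take the direct limit. The limit is constructible. Any maps $a,\xi$ over it come from an earlier round, so all the pairs $(P,P\oplus X)$ are stable over it.
\end{construction}

To see that other pairs remain unstable, we shall map our algebras to test algebras with a single failure of cancellation. Let $M$ be a cancellative conical monoid with order-unit $u$, and let $z\in M$. Put $M^*=M\sqcup\{z^*\}$, and define $\kappa\colon M^*\to M$ to be the identity on $M$, with $\kappa(z^*)=z$. Keep $0$ as the neutral element. Define the sum of nonzero $v,w\in M^*$ to be $\kappa(v)+\kappa(w)$ if this is nonzero, and $z^*$ otherwise. Then $M^*$ is a conical monoid with order-unit $u$, it contains $M$ as a submonoid, and $\kappa$ is a homomorphism. Note that $q+z^*=q+z$ for all nonzero $q\in M$.

From now on, $P_m$ denotes a projective module whose class is $m$, or the image of $m$ under a given homomorphism.

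\begin{lemma}\label{test}
There is a $k$-algebra $B=B(M,z)$ with $(V(B),[B])=(M^*,u)$ such that $(F,F\oplus P_x)$ is stable for all projective $F$ and all nonzero $x\in M$ with $x\not<z$ in $M$.
\end{lemma}

\begin{proof}
Start from the algebra of Lemma \ref{berg} for $M^*$. Apply Construction \ref{iterate} to the pairs $(P_u,P_x)$, for the indicated $x$, always choosing $K=P_x$. We check $(\ddagger)$ for the identity map of $M^*$. Suppose $w\ne0$ and that $v$ and $x+w$ become equal after adding some element. Then $\kappa(v)=x+\kappa(w)=x+w$, so it suffices to exclude $v=z^*$. In that case $x+\kappa(w)=z$, whence $\kappa(w)=0$ and $x=z$. But then $w=z^*$ and $z=0$, contrary to $x\ne0$.

By Proposition \ref{key}, the monoid remains $M^*$ at every stage. Over the limit $B$, each $P_x$ stabilizes the ideal $B$ by Proposition \ref{trace}.
\end{proof}

If $J$ is a proper o-ideal of a cancellative conical monoid $M$ with order-unit, then $M/J$ is again cancellative and conical with order-unit. We write $\bar m$ for the image of $m$, so that $\bar m=0$ exactly when $m\in J$.

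\begin{proposition}\label{generic}
Let $M$ be a cancellative conical monoid with order-unit $u$. Let $\Gamma$ be a set of pairs $(p,x)$ in $M$, with $p\ne0$ and $x$ a multiple of $p$. There are a hereditary $k$-algebra $A$ and a homomorphism $M\to V(A)$, sending $u$ to $[A]$ and inducing $M\cong K_0(A)^+$, with the following properties.
\begin{itemize}
\item[(a)] $(P_p,P_p\oplus P_x)$ is stable for all $(p,x)\in\Gamma$.
\item[(b)] Suppose that $q\ne0$ and $(P_q,P_q\oplus P_z)$ is stable. Then there are $(p_1,x_1),\dots,(p_r,x_r)\in\Gamma$ with $\sum x_i\le z$ such that, for each o-ideal $J$ containing the $p_i$ but not $q$, some $(p,x)\in\Gamma$ with $p\notin J$ satisfies $\bar x=0$ or $\bar x<\bar z$ in $M/J$.
\end{itemize}
\end{proposition}

\begin{proof}
Start from the algebra of Lemma \ref{berg} for $M$. For all $q\ne0$ and $z$ in $M$, adjoin universal maps
\[
a_{q,z}\colon P_q\oplus P_z\to P_q,\qquad\xi_{q,z}\colon P_q\to P_q\oplus P_z .
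\]
Then apply Construction \ref{iterate} to the pairs $(P_p,P_x)$ for $(p,x)\in\Gamma$. Choose $K=0$ if $x=0$, and otherwise take a universal complement, which we say has \emph{type} $(p,x)$. Let $A$ be the resulting algebra. It satisfies (a).

At every stage, the monoid of projective modules is generated by the image of $M$ and the universal complements. It has a homomorphism $\phi$ to $M$ sending $[P_m]$ to $m$ and each complement of type $(p,x)$ to $x$, and $\phi^{-1}(0)=\{0\}$. These assertions follow inductively from Proposition \ref{key}, since $(\ddagger)$ is automatic for cancellative $M$. A complement of type $(p,x)$ is stably isomorphic to $P_x$, so it follows that $M\cong K_0(A)^+$.

Suppose $(P_q,P_q\oplus P_z)$ is stable, and put $a=a_{q,z}$ and $\xi=\xi_{q,z}$. Then $a+(1-a\xi)y$ is surjective for some $y$. Write its kernel as
\[
L\cong P_m\oplus K_1\oplus\dots\oplus K_r,
\]
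where $K_i$ is a universal complement of type $(p_i,x_i)$. Applying $\phi$ gives $z=m+\sum x_i$. Let $J$ be an o-ideal containing the $p_i$ but not $q$. Suppose that every $(p,x)\in\Gamma$ with $p\notin J$ satisfies $\bar x\ne0$ and $\bar x\not<\bar z$.

We define a homomorphism $\theta\colon A\to B=B(M/J,\bar z)$. On the initial algebra, let it induce $M\to M/J\subseteq V(B)$. Since $\bar q+\bar z=\bar q+\bar z^*$, we can send $a$ to a surjection whose kernel has class $\bar z^*$, and $\xi$ to a right inverse of that surjection. Send the other maps $a_{q',z'}$ and $\xi_{q',z'}$ to zero. Now consider a step of Construction \ref{iterate} belonging to $(p,x)$. If $p\in J$, then $P_p$ and $P_x$ vanish over $B$, and $\theta$ extends with $K$ going to zero. If $p\notin J$, then the required reduction exists over $B$ by Lemma \ref{test}. We send the universal complement to its kernel, and again $\theta$ extends.

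Each $K_i$ vanishes over $B$, so $L\otimes_AB$ has class $\bar m\in M/J$. But $\theta(1-a\xi)=0$, so $L\otimes_AB$ is the kernel of $\theta(a)$, whose class is $\bar z^*$. This contradiction proves (b).
\end{proof}

\section*{The main results}

We first remove the fullness hypothesis from the Ara--Goodearl inequality.

\begin{theorem}\label{nonfull}
For every idempotent $p$ of a ring $A$, we have $\sr(ApA)\le\sr(pAp)$.
\end{theorem}

\begin{proof}
Let $\sr(pAp)=n<\infty$, and put $I=ApA=\tr(pA)$. By Proposition \ref{trace}, $(pA)^{n-1}$ stabilizes $I$, and hence so does $A^{n-1}$. Let $(a_1,\dots,a_n,b)$ be right unimodular and congruent to $(1,0,\dots,0)$ modulo $I$. Then $(a_1,\dots,a_n)\colon A\oplus A^{n-1}\to A$ is adjustable and has $bI$ as a supplement. This gives the required reduction.
\end{proof}

\begin{theorem}\label{rule}
Let $A$ be any ring, and let $M\to V(A)$ be any homomorphism of commutative monoids. Then $f(m)=\sr(\End_A(P_m))-1$ obeys Rule {\rm(R)}.
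\end{theorem}

\begin{proof}
Assume (R1) and (R2), and put $Z=P_{lq}$. By (R1), Lemma \ref{sums}(a) and Proposition \ref{trace}, $Z$ stabilizes $\sum_i\tr(P_{p_i})$. Enlarge this ideal to an ideal $I$ maximal among those stabilized by $Z$. Let $D_m$ be the image of $\tr(P_m)$ in $A/I$. By Proposition \ref{trace}, it suffices to show that $D_q=0$.

A nilpotent ideal $\mathfrak n$ of $A/I$ is stabilized by the zero module, since the maps concerned are already surjective. Proposition \ref{ext} with $X=Y=0$ and $U=Z$, together with the maximality of $I$, therefore gives
\[
D_{lq}\,\mathfrak n=0\qquad\text{for every nilpotent ideal $\mathfrak n$ of $A/I$.}
\]

Suppose $D_q\ne0$. Being idempotent, $D_q$ is not nilpotent. By Zorn's lemma, there is a maximal subset $T\subseteq M$ containing $q$ such that no finite intersection of the ideals $D_m$, for $m\in T$, is nilpotent. Call these intersections \emph{large}. By maximality, $J=M\setminus T$ consists of those $j$ for which $D_j\cap L$ is nilpotent for some large $L$. It contains $0$ and the $p_i$, and it is closed downward. It is closed under addition because intersections of two large ideals are large and
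\[
(D_{j+j'}\cap L)^2\subseteq(D_j+D_{j'})L\subseteq(D_j\cap L)+(D_{j'}\cap L).
\]
Thus $J$ is an o-ideal to which (R2) applies. We obtain $p,w\notin J$ and $j\in J$ with
\[
f(p)p+w=lq+j .
\]
In particular $lq\notin J$. Choose a large $L\subseteq D_p\cap D_w\cap D_{lq}$ with $L\cap D_j$ nilpotent, and let $H$ be the preimage of $L^2$ in $A$.

Put $X=P_{f(p)p}$, $Y=P_j$ and $U=P_w$, so that $Y\oplus Z\cong X\oplus U$. Since $L^2D_j\subseteq D_{lq}(L\cap D_j)=0$, we have $H\tr(Y)\subseteq I$. The pair $(P_p,P_p\oplus X)$ is stable, and it remains so over $A/I$, because maps and supplements lift. Hence $X/XI$ stabilizes $D_p$, which contains $H/I$. By Proposition \ref{ext}, $Z$ stabilizes $I+\tr(U)H$. The image of this ideal in $A/I$ contains $L^3\ne0$, contradicting the maximality of $I$.
\end{proof}

\begin{theorem}\label{converse}
Let $k$ be a field, let $M$ be a cancellative conical monoid with order-unit $u$, and let $f\colon M\to\ZZ^+\cup\{\infty\}$ obey Rule {\rm(R)}. Then there are a hereditary $k$-algebra $A$ and a homomorphism $M\to V(A)$, sending $u$ to $[A]$ and inducing $M\cong K_0(A)^+$, such that
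\[
\sr(\End_A(P_m))=f(m)+1\qquad\text{for all }m\in M.
\]
\end{theorem}

\begin{proof}
Apply Proposition \ref{generic} to $\Gamma=\{(p,f(p)p)\mid p\ne0,\ f(p)<\infty\}$. By part (a), $\sr(\End(P_m))\le f(m)+1$ for all $m$. Rule (R) with $r=0$ gives $f(0)=0$. It remains to show that $f(q)\le l$ whenever $q\ne0$ and $\sr(\End(P_q))\le l+1$. Take $p_1,\dots,p_r$ from Proposition \ref{generic}(b) with $z=lq$. They satisfy (R1).

If $l\ge1$, then $\bar z\ne0$ in $M/J$ whenever $q\notin J$. So $\bar x=0$ implies $\bar x<\bar z$, and (R2) holds as well. Hence $f(q)\le l$.

If $l=0$, let $J$ be the o-ideal generated by $f^{-1}(0)$. It contains the $p_i$, by (R1). If $q\notin J$, then Proposition \ref{generic}(b) gives $p\notin J$ with $f(p)\bar p=0$, so that $f(p)=0$, which is absurd. Thus $q\le p_1'+\dots+p_s'$ with all $f(p_i')=0$. These elements satisfy (R1), and (R2) is vacuous for them. Hence $f(q)=0$.
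\end{proof}

Arbitrary modules $N_1,\dots,N_t$ correspond to projective modules over the ring $\End(N_1\oplus\dots\oplus N_t)$, with the same homomorphisms between them. So the last two theorems, with $M=(\ZZ^+)^t$, show that \emph{the functions
\[
(n_1,\dots,n_t)\longmapsto\sr\bigl(\End(N_1^{n_1}\oplus\dots\oplus N_t^{n_t})\bigr)-1
\]
are exactly those obeying} (R). For $t=1$, the rule says that $f(0)=0$ and that $f(q)\le l$ whenever $f(p)p\le lq$ for some $p\ge1$. Its solutions are given by $f(q)=\lceil d/q\rceil$ for $q\ge1$, where $d\in\ZZ^+\cup\{\infty\}$. This is Vaserstein's formula.

We turn to full corners. Let $\Sigma(A)\subseteq K_0(A)^+$ be the set of classes of the projective modules that stabilize the ideal $A$. A subset $\Sigma$ of a positive cone $G^+$ is \emph{upper} if $\Sigma+G^+\subseteq\Sigma$. We allow $\Sigma=\varnothing$, and put $\inf\varnothing=\infty$.

\begin{theorem}\label{full}
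{\rm(a)} For every ring $A$, the set $\Sigma(A)$ is upper, and every progenerator $P$ satisfies
\[
\sr(\End_A(P))=1+\inf\{l\in\ZZ^+\mid l[P]\in\Sigma(A)\}.
\]

{\rm(b)} Let $k$ be a field, let $G$ be a partially ordered abelian group with order-unit $u\ne0$, and let $\Sigma\subseteq G^+$ be upper. There is a hereditary $k$-algebra $A$ with $V(A)$ cancellative and
\[
\bigl(K_0(A),K_0(A)^+,[A],\Sigma(A)\bigr)\cong(G,G^+,u,\Sigma).
\]
\end{theorem}

\begin{proof}
(a) Suppose that $X$ stabilizes $A$ and $[X]\le[Z]$ in $K_0(A)$. Then $A^n\oplus Z\cong A^n\oplus X\oplus Y$ for some $n\ge1$ and some projective $Y$. So $(A^n,A^n\oplus Z)$ is stable, and $Z$ stabilizes $A$ by Proposition \ref{trace}. Thus $\Sigma(A)$ is upper, and a projective module stabilizes $A$ if and only if its class lies in $\Sigma(A)$. As $\tr(P)=A$, the formula follows from Proposition \ref{trace}.

(b) Start from the algebra of Lemma \ref{berg} for $M=G^+$. For each $z\in M\setminus\Sigma$, adjoin universal maps $a_z\colon P_u\oplus P_z\to P_u$ and $\xi_z\colon P_u\to P_u\oplus P_z$. Apply Construction \ref{iterate} to the pairs $(P_u,P_x)$ with $x\in\Sigma$, always choosing $K=P_x$. The resulting algebra $A$ has $\Sigma\subseteq\Sigma(A)$, and $V(A)=M$ by Proposition \ref{key}.

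Fix $z\in M\setminus\Sigma$, and put $B=B(M,z)$. Map the initial algebra to $B$ so as to induce the inclusion $M\subseteq M^*$. Send $a_z$ to a surjection whose kernel has class $z^*$, send $\xi_z$ to a right inverse of it, and send the other $a_{z'},\xi_{z'}$ to zero. Each $x\in\Sigma$ satisfies $x\not\le z$. So $(B,B\oplus P_x)$ is stable, and the kernel of any surjection $B\oplus P_x\to B$ is isomorphic to $P_x$, because $\kappa^{-1}(x)=\{x\}$. The homomorphism therefore extends through every step to $A$.

If $z\in\Sigma(A)$, then some $a_z+(1-a_z\xi_z)y$ is surjective over $A$. Its kernel has class $z$, as $V(A)$ is cancellative. Over $B$, however, this kernel has class $z^*\ne z$. Hence $z\notin\Sigma(A)$.
\end{proof}

Part (a) contains \cite[Theorems 7 and 8]{AG}, which follow from $[pA]\le[A]\le n[pA]$. Part (b) shows that nothing more can be said in general. The first example below shows that the classes in (a) cannot be replaced by their numerical ranks. The second shows that strictness cannot be dropped from (R2).

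\begin{example}
Let $m\ge2$, and let $G=\ZZ\oplus\ZZ/m\ZZ$, with positive cone generated by $u=(1,0)$ and $v=(1,1)$. Take $\Sigma=u+G^+$. Then $mu=mv$, and $lv\in\Sigma$ exactly when $l\ge m$. Let $A$ be given by Theorem \ref{full}(b), and put $A'=\End_A(P_v)$. Then
\[
M_m(A)\cong M_m(A'),\qquad\sr(A)=2,\qquad\sr(A')=m+1 .
\]
This is the largest value of $\sr(A')$ that Vaserstein's formula permits.
\end{example}

\begin{example}\label{sumex}
Let $n\ge2$ and $d=n-1$. In $M=(\ZZ^+)^3$, put $u=(1,1,1)$, $v=(1,1,0)$ and $v'=(0,1,1)$. Let $A$ be given by Proposition \ref{generic} for $\Gamma=\{(v,dv),(v',dv')\}$. There are commuting idempotents $e,e'\in A$ with $eA\cong P_v$, $e'A\cong P_{v'}$ and $(1-e)(1-e')=0$. The corners $eAe$ and $e'Ae'$ have stable rank at most $n$. By Theorem \ref{nonfull}, so do the ideals $AeA$ and $Ae'A$, whose sum is $A$.

Suppose $\sr(A)\le n$, and apply Proposition \ref{generic}(b) with $q=u$ and $z=du$. The middle coordinate shows that $r\le1$. By symmetry, we may assume that all the $p_i$ lie in the o-ideal $J$ generated by $v$. The only pair in $\Gamma$ with first entry outside $J$ is $(v',dv')$, and $d\bar v'=\bar z\ne0$ in $M/J\cong\ZZ^+$. This is a contradiction, so $\sr(A)\ge n+1$. On the other hand, every proper o-ideal of $M$ omits $v$ or $v'$, and both $dv$ and $dv'$ are strictly below $nu$ in the quotient. Theorem \ref{rule} with $r=0$ and $l=n$ now gives $\sr(A)=n+1$.
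\end{example}

\begin{thebibliography}{99}

\bibitem{AG} P. Ara and K. R. Goodearl, \emph{Stable rank of corner rings}, Proc. Amer. Math. Soc. \textbf{133} (2005), 379--386; arXiv:math/0309116.

\bibitem{AGNOPP} P. Ara, K. R. Goodearl, P. P. Nielsen, K. C. O'Meara, E. Pardo and F. Perera, \emph{Levels of cancellation for monoids and modules}, arXiv:2409.06880.

\bibitem{Bass} H. Bass, \emph{K-theory and stable algebra}, Publ. Math. IH\'ES \textbf{22} (1964), 5--60.

\bibitem{Be} G. M. Bergman, \emph{Coproducts and some universal ring constructions}, Trans. Amer. Math. Soc. \textbf{200} (1974), 33--88.

\bibitem{BD} G. M. Bergman and W. Dicks, \emph{Universal derivations and universal ring constructions}, Pacific J. Math. \textbf{79} (1978), 293--337.

\bibitem{Bl} B. Blackadar, \emph{The stable rank of full corners in C*-algebras}, Proc. Amer. Math. Soc. \textbf{132} (2004), 2945--2950.

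\bibitem{CQ} J. Cuntz and D. Quillen, \emph{Algebra extensions and nonsingularity}, J. Amer. Math. Soc. \textbf{8} (1995), 251--289.

\bibitem{LD} T. Y. Lam and A. S. Dugas, \emph{Quasi-duo rings and stable range descent}, J. Pure Appl. Algebra \textbf{195} (2005), 243--259.

\bibitem{Ri} C. M. Ringel, \emph{Representations of $K$-species and bimodules}, J. Algebra \textbf{41} (1976), 269--302.

\bibitem{Sch} A. Schofield, \emph{Universal localisations of hereditary rings}, arXiv:0708.0257.

\bibitem{Va} L. N. Vaserstein, \emph{Stable rank of rings and dimensionality of topological spaces}, Funct. Anal. Appl. \textbf{5} (1971), 102--110.

\bibitem{War} R. B. Warfield, Jr., \emph{Cancellation of modules and groups and stable range of endomorphism rings}, Pacific J. Math. \textbf{91} (1980), 457--485.

\end{thebibliography}

\end{document}
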